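\documentclass[aps,prl,reprint,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\begin{document}
\title{Pump-Absorption Magnetometry with Nitrogen-Vacancy Ensembles\\ Beyond the Continuous-Wave Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically how well a nitrogen-vacancy ensemble can sense a magnetic field through the absorption of its pump light. Within the standard five-level model, continuous-wave operation is limited by the shelving time, however long the dephasing time $T_2^*$. At 0.5 W, no cavity, laser threshold or squeezed input improves on about 0.94 pT/$\sqrt{\rm Hz}$. We then construct a pulsed cavity readout that escapes this limit. For the diamond and mean power for which $\sim$1 pT/$\sqrt{\rm Hz}$ was previously projected, it gives 0.20 pT/$\sqrt{\rm Hz}$, including photon, spin-projection and shelving noise. This value scales as $1/T_2^*$, reaching 43 fT/$\sqrt{\rm Hz}$ at 14 $\mu$s, and we prove that no protocol using coherent light scales better.
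\end{abstract}
\maketitle

\section{Introduction}
Ensembles of nitrogen-vacancy (NV) centers in diamond measure magnetic fields at room temperature in small volumes \cite{Taylor,BarryRMP}. With almost complete fluorescence collection and up to 4 W of pump light, a broadband sensitivity of 460 fT/$\sqrt{\rm Hz}$ has been demonstrated \cite{Barry24}.

Several readout methods avoid collecting fluorescence. They use infrared absorption by the singlet \cite{Dumeige,Jensen,Wollenberg}, stimulated emission \cite{Jeske}, or a microwave (MW) cavity \cite{Wang}. The pump beam itself also carries the spin signal, because shelved centers do not absorb it \cite{Walsworth,Ahmadi}. Ahmadi \emph{et al.}\ \cite{Ahmadi} observed this absorption detected magnetic resonance (ADMR) in an optical cavity. They measured 100 nT/$\sqrt{\rm Hz}$ and projected a shot-noise limit of $\sim$1 pT/$\sqrt{\rm Hz}$ for an impedance-matched cavity, 0.5 W of light and $T_2^*=3$ $\mu$s. Later proposals combined pump absorption with a laser threshold and also projected picotesla-level sensitivities \cite{Webb,RamanNair}. All three analyses concern continuous-wave (CW) operation.

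In this article, we prove a sharp sensitivity limit for this whole class of CW devices, and we give a protocol that surpasses it by a factor proportional to $T_2^*$. For the parameters of Ref.~\cite{Ahmadi} the factor is ten. Separating optical pumping from spin evolution is standard in fluorescence magnetometry \cite{Taylor,Dreau}, and reflection readout near impedance matching is taken from Ref.~\cite{Ahmadi}. Our contributions are the CW limit, a detection gate that makes the noise of a strongly bleached cavity calculable in closed form, and a bound showing that the resulting scaling is optimal. All numbers are evaluations of analytical expressions, and no experiment is reported.

\section{Absorption detected magnetic resonance}
We use the five-level model of Refs.~\cite{Robledo,Ahmadi}. The ground states $|1\rangle$ ($m_s=0$) and $|2\rangle$ ($m_s=\pm1$) are excited at a common rate $\Gamma$ to $|3\rangle$ and $|4\rangle$. For $s=1,2$, the state $|s+2\rangle$ decays to $|s\rangle$ at rate $k_r$ and to the shelving state $|5\rangle$ at rate $k_s$. The shelving state decays to $|s\rangle$ at rate $q_s$. Rounding the values of Ref.~\cite{Robledo}, we take
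\[
(k_r,k_1,k_2,q_1,q_2)=(65,\,11,\,80,\,3.0,\,2.6)\ \mu{\rm s}^{-1},
\]
and write $K_s=k_r+k_s$ and $q=q_1+q_2$. The populations are $n_1,\dots,n_5$, and $P=n_1+n_2$. The spin coherence decays at the Markovian rate $\Lambda=\Gamma+1/T_2^*$. Longitudinal relaxation, photoionization and dispersion are neglected.

Parasitic loss equals $b$ times the unsaturated NV absorption and has the same spatial distribution. The mean photon flux available for absorption is $\Phi$, with $\Phi=1.339\times10^{18}$ s$^{-1}$ for 0.5 W at 532 nm. The sensitivity is $\eta=\delta B\sqrt t$, where $\delta B$ is the uncertainty of the axial field after a time $t$, and $\gamma_e=2\pi\times28.0$ GHz/T. Since the number of centers $N$ is large, fluctuations are linearized.

One excitation flips the spin out of $|1\rangle$ with probability $a_1=k_1q_2/(K_1q)$, and out of $|2\rangle$ with probability $a_2=k_2q_1/(K_2q)$. It removes the center from the ground state for a mean time $\tau_s=(q+k_s)/(qK_s)$. With $a=a_1+a_2$, we define
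\begin{equation}
\Pi_0=\frac{a_2-a_1}{a}=0.630,\quad \tau_d=\tau_2-\tau_1=66.4\ {\rm ns}.
\end{equation}
We now show that every stationary ADMR magnetometer obeys
\begin{equation}
\eta_{\rm CW}\ge\frac{8(1+b)}{\gamma_e\Pi_0\tau_d\sqrt\Phi}.
\label{cw}
\end{equation}

First consider the response of one center to a MW field with Rabi frequency $\Omega$ and detuning $\Delta$. Let $f=n_2/P$. The MW transition rate is $W=\Omega^2\Lambda/[2(\Lambda^2+\Delta^2)]$, and the steady state satisfies $\Gamma[a_1(1-f)-a_2f]+W(1-2f)=0$. Hence
\begin{gather}
1-2f=\frac{\Pi_0}{1+u},\qquad u=\frac{\Omega^2\Lambda}{a\Gamma(\Lambda^2+\Delta^2)},\\
P^{-1}=1+\Gamma(\tau_1+f\tau_d).
\end{gather}
Differentiation gives
\begin{equation}
|\partial_\Delta f|=\frac{\Pi_0}{2}\,\frac{u}{(1+u)^2}\,\frac{2|\Delta|}{\Lambda^2+\Delta^2}\le\frac{\Pi_0}{8\Lambda}.
\label{slope}
\end{equation}
Since $\Lambda\ge\Gamma$, the absorption rate $J=\Gamma P$ obeys
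\begin{equation}
|\partial_BJ|\le JP\chi,\qquad \chi=\gamma_e\Pi_0\tau_d/8.
\label{resp}
\end{equation}
A weaker pump narrows the line, but it lowers the contrast at least as quickly.

Next consider the noise. Let $\nu$ be the number of absorptions in a long time $t$ at fixed $\Gamma$, and let $S={\rm Var}(\nu)/t$. The likelihood of the record of optical jumps depends on $\Gamma$ only through $\Gamma^\nu e^{-\Gamma t_g}$, where $t_g$ is the time spent in the ground state. Its Fisher information about $\ln\Gamma$ is therefore $Jt$. The Cram\'er--Rao inequality, used as a fluctuation--response bound \cite{Dechant}, gives $S\ge(\Gamma\partial_\Gamma J)^2/J$. Moreover,
\[
\frac{\partial\ln u}{\partial\ln\Gamma}=-1+\frac{\Gamma}{\Lambda}\,\frac{\Delta^2-\Lambda^2}{\Delta^2+\Lambda^2}\le0,
\]
so $\partial_\Gamma f\le0$ and $\Gamma\partial_\Gamma J=JP(1-\Gamma^2\tau_d\partial_\Gamma f)\ge JP$. Thus
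\begin{equation}
S\ge JP^2.
\label{noise}
\end{equation}

Finally, let center $j$ have its own $\Gamma_j$, $\Omega_j$ and $\Delta_j$. The centers act on the light only by removing photons. The linearized zero-frequency output of any detector therefore has the form
\begin{equation}
\sum_j\theta_j\left(\partial_BJ_j\,\delta B+\xi_j+\xi^b_j\right)+\xi_{\rm opt}.
\label{network}
\end{equation}
Here $\xi_j$ is the absorption noise at fixed $\Gamma_j$, of strength $S_j$, and $\xi_j^b$ is the noise of the accompanying parasitic loss, of strength $b\Gamma_j$. The term $\xi_{\rm opt}$ contains the noise of the input light, of any gain medium and of the detector. These sources are independent. Cavity enhancement, saturation, gain and feedback enter through the coefficients $\theta_j$, which multiply the signal and the absorption noise alike. The Cauchy--Schwarz inequality and Eqs.~(\ref{resp}) and (\ref{noise}) give
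\begin{equation}
\eta^{-2}\le\sum_j\frac{(\partial_BJ_j)^2}{S_j+b\Gamma_j}\le\chi^2\sum_j\frac{\Gamma_j(P_j+b)}{(1+b/P_j)(1+b/P_j^3)}.
\end{equation}
Because $P_j\le1$ and $\sum_j\Gamma_j(P_j+b)\le\Phi$, Eq.~(\ref{cw}) follows.

The bound contains neither $N$ nor $T_2^*$, and within this model it covers the threshold geometries of Refs.~\cite{Webb,RamanNair}. At 0.5 W it equals $0.94(1+b)$ pT/$\sqrt{\rm Hz}$. The projection of Ref.~\cite{Ahmadi} therefore leaves no room for further CW optimization. With the loss assumed there ($b\simeq1.1$), it in fact lies a factor of about two below the bound, a difference we have not traced.

Pulsing only the MW field does not help when the pump is weak. To leading order in $\Gamma/q$ the absorption noise is Poissonian, and for any MW waveform the Bloch vector obeys
\begin{equation}
\dot{\bm r}=[\bm\Omega(t)+\Delta\hat{\bm z}]\times\bm r-\Lambda\bm r_\perp-a\Gamma(r_z-\Pi_0)\hat{\bm z}.
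\label{bloch}
\end{equation}
Put $\bm v=\partial_\Delta\bm r$. The time averages of $dr^2/dt$ and $dv^2/dt$ vanish, so
\begin{align*}
\Lambda\,\overline{r_\perp^2}&=a\Gamma\,\overline{r_z(\Pi_0-r_z)}\le a\Gamma\Pi_0^2/4,\\
a\Gamma\,\overline{v_z^2}&\le\overline{v_\perp r_\perp-\Lambda v_\perp^2}\le\overline{r_\perp^2}/(4\Lambda).
\end{align*}
As $f=(1-r_z)/2$, Eq.~(\ref{slope}) still holds in the root-mean-square sense. The response of $P$ to $-\Gamma f$ has the transfer function $(k_2-k_1)(k_r-q)/[(z+q)(z+K_1)(z+K_2)]$, whose modulus on the imaginary axis is at most $\tau_d$. Equation~(\ref{cw}) thus persists to this order.

\section{Protocol}
To have both high contrast and long coherence, we concentrate the light into pulses. One cycle, of duration $t_c=T_2^*+4.5$ $\mu$s, has three steps:
\begin{enumerate}
\item A Ramsey sequence in the dark, with free evolution time $T_2^*$ and two ideal $\pi/2$ pulses in quadrature. We allow 0.25 $\mu$s for these pulses.
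\item A readout pulse with $\Gamma=40$ $\mu$s$^{-1}$ and length $T=0.25$ $\mu$s, followed by 1 $\mu$s of darkness. The reflected light is measured by homodyne detection.
\item A repolarizing pulse with $\Gamma'=2$ $\mu$s$^{-1}$ and length $T'=2$ $\mu$s, followed by 1 $\mu$s of darkness.
\end{enumerate}
About 0.4\% of the shelved population survives a dark interval, and we neglect it. As in Ref.~\cite{Ahmadi}, all centers see the same intensity and the same field. The coupling rate of the input mirror is $c$ times the unsaturated NV loss rate.

\subsection{Transient}
At constant $\Gamma$, let $A_s=z^2+(\Gamma+K_s)z+\Gamma k_s$. For a center that starts in the ground state, the Laplace transform of the rate equations gives
\begin{align}
\hat n_1&=\frac{z+K_1}{zQ}\big\{[(z+q)A_2-\Gamma k_2q_2]\,n_1(0)\nonumber\\
&\hspace{2.6cm}+\Gamma k_2q_1\,n_2(0)\big\},\label{laplace}\\
zQ&=(z+q)A_1A_2-\Gamma(k_1q_1A_2+k_2q_2A_1),\nonumber
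\end{align}
and $\hat n_2$ follows by exchanging the indices. During the readout pulse, with $z$ in $\mu$s$^{-1}$,
\[
Q=z^4+306.6z^3+26785.6z^2+583520z+2733240.
\]
At zero signal field the Ramsey sequence leaves $n_1(0)=n_2(0)=1/2$. Let $G_s(t)$ be the ground-state probability of a center that starts in $|s\rangle$. The residues of Eq.~(\ref{laplace}) give the expansions in Table~\ref{modes}.

\begin{table}
\caption{Coefficients of $e^{-\lambda_it}$ during the readout pulse. The rates $\lambda_i$ are in $\mu$s$^{-1}$.}
\label{modes}
\begin{ruledtabular}
\begin{tabular}{crrrrr}
$\lambda_i$&0&6.4622&22.8505&111.957&165.330\\
\hline
$n_1$&0.26694&0.00949&0.05587&0.16986&$-0.00215$\\
$n_2$&0.06069&$-0.00214$&0.37191&$-0.00034$&0.06988\\
$G_1$&0.32763&0.30578&0.03381&0.33290&$-0.00011$\\
$G_2$&0.32763&$-0.29110$&0.82175&0.00613&0.13559
\end{tabular}
\end{ruledtabular}
\end{table}

If the light is switched off, the ensemble relaxes to the polarization
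\[
\Pi=n_1-n_2+(1-2a_1)n_3-(1-2a_2)n_4+\frac{q_1-q_2}{q}n_5,
\]
which obeys $\dot\Pi=2\Gamma(a_2n_2-a_1n_1)$. Over the readout pulse, $\Gamma\int n_1dt=2.874$ and $\Gamma\int n_2dt=1.262$, so this pulse leaves $\Pi=0.360$. During the repolarizing pulse,
\[
Q=z^4+230.6z^3+12908z^2+80460.8z+49368.4.
\]
Equation~(\ref{laplace}) then gives $\Pi(t)=0.5919-0.2256\,e^{-0.6887t}$, with $t$ in $\mu$s, apart from terms that decay faster than $e^{-6t}$. Each Ramsey sequence therefore starts with $\Pi=0.535$. For a small field $B$ it ends with the population difference
\begin{equation}
r_z=\Pi\,\gamma_eBT_2^*/e.
\label{ramsey}
\end{equation}

\subsection{Model}
The readout pulse bleaches more than half of the NV absorption. Fluctuations of $P$ then change the intracavity intensity, which acts back on all centers, so a shot-noise estimate is insufficient.

Absorption from the cavity mode $\hat a$ is described by the jump operators $\sqrt g\,\hat a\,|s+2\rangle\langle s|$ of each center. A coherent state is unchanged by such a jump and stays coherent under damping. Along every history of jumps the field is therefore coherent, with a real amplitude that obeys
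\begin{equation}
\dot\alpha=-\tfrac12gN\kappa\alpha+\sqrt{gNc}\,\alpha_{in},\qquad\kappa=c+b+P,
\end{equation}
where $P$ is the instantaneous ground-state fraction. The excitation rate is $g\alpha^2$. The homodyne current is $i=2(\alpha_{in}-\sqrt{gNc}\,\alpha)+\xi$ \cite{Gardiner}, where $\xi$ is unit white noise independent of the jumps.

We take the photon lifetime to be short compared with every $1/\lambda_i$, so that $\alpha\propto\alpha_{in}/\kappa$. From here on, $P$ and $\kappa$ denote mean values. A constant mean $\Gamma$ is produced by the predetermined input flux $\alpha_{in}^2=N\Gamma\kappa^2/(4c)$. The readout pulse thus costs
\begin{equation}
m_1=\frac{\Gamma}{4c}\int_0^T\kappa^2dt
\label{cost}
\end{equation}
incident photons per center. Deviations from the mean obey
\begin{equation}
\frac{\delta\Gamma}{\Gamma}=-\frac{2\,\delta P}{\kappa},\qquad\delta i=2\sqrt{cN\Gamma}\,\frac{\delta P}{\kappa}+\xi.
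\label{homodyne}
\end{equation}

Equation~(\ref{homodyne}) also shows that the CW bound is sharp. For $1/T_2^*\ll\Gamma\ll q$ and $c=1+b$, it gives $\eta^{-2}\to\Phi(\partial_BP)^2/(1+b)^2$. This attains Eq.~(\ref{cw}) at $u=1$ and $\Delta=\Lambda$.

For large $N$, the central limit theorem for density-dependent Markov chains \cite{Kurtz} gives the population fluctuations as
\begin{equation}
d\,\delta\bm n=L\,\delta\bm n\,dt+\frac{\delta\Gamma}{\Gamma}\,\bm w\,dt+d\bm M.
\label{lna}
\end{equation}
Here $L$ is the rate matrix, and $\bm w=\Gamma\sum_sn_s(\bm e_{s+2}-\bm e_s)$ with unit vectors $\bm e_x$. The jump noise $d\bm M$ has the same covariance as for $N$ independent centers at fixed $\Gamma$.

A suitable detection gate cancels the back-action term. For one center at fixed $\Gamma$, let $Z$ be $\Gamma$ times the time it spends in the ground state during the pulse. Let $h_x(t)$ be the expected part of $Z$ accumulated after time $t$, given level $|x\rangle$ at that time. Then
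\[
-\dot{\bm h}=L^{\sf T}\bm h+\Gamma(\bm e_1+\bm e_2),\qquad\bm h(T)=0.
\]
Since $h_s(t)=\Gamma\int_0^{T-t}G_s\,dt'$, row $s$ of this equation reads $h_{s+2}-h_s=G_s(T-t)-1$. Hence $\bm h\cdot\bm w=-\Gamma C$, where
\begin{equation}
C(t)=\sum_{s=1,2}n_s(t)\,[1-G_s(T-t)]
\end{equation}
satisfies $0\le C\le P$. Equations~(\ref{homodyne}) and (\ref{lna}) now give
\begin{equation}
d(\bm h\cdot\delta\bm n)=-\Gamma(1-2C/\kappa)\,\delta P\,dt+\bm h\cdot d\bm M.
\label{identity}
\end{equation}

We weight the current with the gate $\kappa-2C$ and record
\begin{equation}
X=\sqrt{\frac{\Gamma}{4cN}}\int_0^T(\kappa-2C)\,\delta i\,dt.
\end{equation}
Integrating Eq.~(\ref{identity}) turns this into
\begin{align}
X={}&\bm h(0)\cdot\delta\bm n(0)+\int_0^T\bm h\cdot d\bm M\nonumber\\
&+\sqrt{\frac{\Gamma}{4cN}}\int_0^T(\kappa-2C)\,\xi\,dt.
\end{align}
The same calculation with $\delta\Gamma=0$ identifies the first two terms as the deviation of the average of $Z$ over $N$ \emph{independent} centers. Therefore
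\begin{equation}
\langle X\rangle=\frac{Dr_z}{2},\qquad{\rm Var}\,X=\frac{{\rm Var}\,Z+V_{ph}}{N},
\label{moments}
\end{equation}
with $D=\Gamma\int_0^T(G_1-G_2)\,dt$.

The spin-projection and shelving noise are contained in ${\rm Var}\,Z$. By the Markov property, $\langle Z\rangle=\Gamma\int_0^TP\,dt$ and
\begin{equation}
\langle Z^2\rangle=2\Gamma^2\sum_s\int_0^T\!dt\,n_s(t)\int_0^{T-t}\!dt'\,G_s(t').
\label{second}
\end{equation}
For the photon noise we use $(\kappa-2C)^2=\kappa^2-4C(\kappa-C)$ and $\kappa-C\ge c+b$, which give
\begin{align}
V_{ph}&=\frac{\Gamma}{4c}\int_0^T(\kappa-2C)^2dt\nonumber\\
&\le m_1-\Big(1+\frac bc\Big)\Gamma\int_0^TC\,dt.
\label{photon}
\end{align}

\subsection{Sensitivity}
At the working point, the Ramsey sequence leaves each center in either spin state with equal probability, whatever its history. Successive cycles are therefore independent. Let $m$ be the total number of incident photons per center and cycle, so that $\Phi=Nm/t_c$. Equations~(\ref{ramsey}) and (\ref{moments}) give
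\begin{equation}
\eta=\frac{e\,\sigma_R\sqrt m}{\Pi\,\gamma_eT_2^*\sqrt\Phi},\qquad\sigma_R=\frac{2\sqrt{{\rm Var}\,Z+V_{ph}}}{D},
\label{general}
\end{equation}
where $\sigma_R$ is the readout noise in units of the spin-projection noise.

All integrals follow from Table~\ref{modes}. With $I_i=\int_0^Te^{-\lambda_it}dt$, the double integral of a pair of modes in Eq.~(\ref{second}) is $(I_i-I_j)/(\lambda_j-\lambda_i)$, or its limit for $i=j$. We obtain
\begin{gather*}
D=1.669,\qquad\langle Z\rangle=4.136,\qquad\langle Z^2\rangle=22.57,\\
\Gamma\!\int_0^T\!P^2dt=1.871,\qquad\Gamma\!\int_0^T\!C\,dt=2.351,
\end{gather*}
and hence ${\rm Var}\,Z=5.46$.

For $b=1.1$ we choose $c=1.5$, which matches the cavity to its mean loss during readout. Equations~(\ref{cost}) and (\ref{photon}) give $m_1=15.16$ and $V_{ph}\le11.09$, so $\sigma_R\le4.88$. Repolarization costs at most $\Gamma'T'(c+b+1)^2/(4c)=8.64$ photons, so $m\le23.81$. Our main result is
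\begin{equation}
\eta\le\frac{121}{\gamma_eT_2^*\sqrt\Phi}.
\label{main}
\end{equation}
At equal power and loss, this improves on every CW ADMR device by a factor of about $T_2^*/(0.3\ \mu{\rm s})$ or more.

For 0.5 W and $T_2^*=3$ $\mu$s, Eq.~(\ref{main}) gives $\eta\le0.20$ pT/$\sqrt{\rm Hz}$. The cycle lasts 7.5 $\mu$s and uses $N=4.2\times10^{11}$ centers. In the $3.5\times10^{-2}$ mm$^3$ excitation volume of Ref.~\cite{Ahmadi}, this corresponds to 68 ppb, just below the optimum of 71 ppb found there. The 2.6 mm path and $3.1\times10^{-15}$ mm$^2$ cross section used there give an NV round-trip loss of 0.097. Their assumptions of an equal bulk loss and a further 0.007 from surfaces and the end mirror give $b=1.07$. The comparison thus uses the same diamond and the same mean power.

Table~\ref{results} shows other values of $b$. A detection efficiency $\zeta$ replaces $V_{ph}$ by $V_{ph}/\zeta$, which for $b=1.1$ and $\zeta=0.9$ raises the bound by 4\%.

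\begin{table}
\caption{Upper bounds from Eq.~(\ref{general}) and the CW lower bound of Eq.~(\ref{cw}), for 0.5 W, $T_2^*=3$ $\mu$s and $c=b+0.4$. Sensitivities are in pT/$\sqrt{\rm Hz}$.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$b$&$\sigma_R$&$m$&Pulsed&Any CW device\\
\hline
0.1&3.36&10.34&$\le0.090$&$\ge1.03$\\
1.1&4.88&23.81&$\le0.20$&$\ge1.97$\\
3.0&7.11&50.26&$\le0.42$&$\ge3.75$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Outlook}
The scaling of Eq.~(\ref{main}) cannot be improved with coherent light. Allow any pulse shapes, adaptive MW control and any optical detection, including fluorescence. Suppose that the time and spin label of every optical jump of every center are revealed. This record determines the state of all outgoing light, so it contains at least as much information as any detector signal.

Between its return to the ground state and its next absorption, a center is a qubit that starts in a known pure state and obeys Eq.~(\ref{bloch}) with $\Gamma=0$. Consequently,
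\[
\frac{dv^2}{dt}\le2v_\perp r_\perp-\frac{2v_\perp^2}{T_2^*}\le\frac{T_2^*}{2}r_\perp^2=-\frac{T_2^{*2}}{4}\frac{dr^2}{dt},
\]
and so $v^2\le T_2^{*2}(1-r^2)/4$. The quantum Fisher information of a qubit is $v^2+(\bm r\cdot\bm v)^2/(1-r^2)$ \cite{Zhong}, which is therefore at most $T_2^{*2}/4$. Related ceilings under restricted control are derived in Ref.~\cite{Zhou}.

Given the preceding record, only the spin label of an absorption depends on $B$. Conditional Fisher informations add, and on average at most $\Phi t$ absorptions occur. Every such protocol thus obeys
\begin{equation}
\eta\ge\frac{2}{\gamma_eT_2^*\sqrt\Phi}.
\end{equation}
Pulsed ADMR has the optimal dependence on both $T_2^*$ and $\Phi$. The constants differ by a factor of 60, and we do not claim that our pulse shapes are optimal.

Unlike CW ADMR, the protocol benefits fully from better diamond. A dephasing time of 14 $\mu$s has been measured in the double-quantum basis of a more dilute ensemble \cite{Barry24}. Inserting this value in Eq.~(\ref{main}), without the doubled gyromagnetic ratio, gives 43 fT/$\sqrt{\rm Hz}$ at 0.5 W with $N\simeq10^{12}$. Projections of similar size exist for other readouts with different resources. Dispersive MW readout of $10^{15}$ spins is predicted to give 40 fT/$\sqrt{\rm Hz}$ \cite{Wang}, and intracavity infrared absorption has a projected shot-noise limit of 22 fT/$\sqrt{\rm Hz}$ \cite{Wollenberg}. Our advantage is established over CW pump absorption, and we claim none over these methods or over ideal fluorescence collection.

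An implementation of the 0.20 pT/$\sqrt{\rm Hz}$ design needs an input mirror of 86\% reflectivity and a peak power of 14 W. A mirror spacing of about 1 cm, shorter than in Ref.~\cite{Ahmadi}, gives a suitable photon lifetime of 0.3 ns. Using all four NV orientations with a [100] field multiplies both the CW and the pulsed values by $\sqrt3$. Technical noise must be low enough to resolve changes of about $10^{-6}$ in $P$ within one pulse.

Two effects outside the model will need experimental attention: the nonuniform intensity of a real cavity mode, and charge conversion at the readout intensity of 0.5 MW/cm$^2$ \cite{Hacquebard}. The last row of Table~\ref{results} shows that the advantage survives much larger passive loss, but it does not replace a treatment of the charge dynamics.

\section{Conclusion}
Within the five-level model, the shelving time limits all CW pump-absorption magnetometers to about 1 pT/$\sqrt{\rm Hz}$ at 0.5 W. Delivering the same light in pulses and gating the cavity reflection removes this limit. The resulting sensitivity is 0.20 pT/$\sqrt{\rm Hz}$ for the diamond considered by Ahmadi \emph{et al.}, five times better than their projection and ten times better than any CW device with the same loss. It improves in proportion to the dephasing time, which is the best scaling available with coherent light.

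\begin{thebibliography}{99}
\bibitem{Taylor} J. M. Taylor \emph{et al.}, Nat. Phys. \textbf{4}, 810 (2008).
\bibitem{BarryRMP} J. F. Barry \emph{et al.}, Rev. Mod. Phys. \textbf{92}, 015004 (2020).
\bibitem{Barry24} J. F. Barry \emph{et al.}, Phys. Rev. Applied \textbf{22}, 044069 (2024); arXiv:2305.06269.
\bibitem{Dumeige} Y. Dumeige \emph{et al.}, Phys. Rev. B \textbf{87}, 155202 (2013).
\bibitem{Jensen} K. Jensen \emph{et al.}, Phys. Rev. Lett. \textbf{112}, 160802 (2014).
\bibitem{Wollenberg} J. M. Wollenberg \emph{et al.}, arXiv:2512.24951.
\bibitem{Jeske} J. Jeske, J. H. Cole, and A. D. Greentree, New J. Phys. \textbf{18}, 013015 (2016).
\bibitem{Wang} H. Wang, S. Wu, M. E. Trusheim, A. Harutyunyan, and D. R. Englund, arXiv:2605.25152.
\bibitem{Walsworth} R. L. Walsworth \emph{et al.}, U.S. patent on absorption-based detection of spin impurities (2017), as cited in Ref.~\cite{RamanNair}.
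\bibitem{Ahmadi} S. Ahmadi, H. A. R. El-Ella, A. M. Wojciechowski, T. Gehring, J. B. Hansen, A. Huck, and U. L. Andersen, Phys. Rev. B \textbf{97}, 024105 (2018); arXiv:1712.05161.
\bibitem{Webb} J. L. Webb \emph{et al.}, Phys. Rev. A \textbf{103}, 062603 (2021); arXiv:2101.09277.
\bibitem{RamanNair} S. Raman Nair \emph{et al.}, Mater. Quantum Technol. \textbf{1}, 025003 (2021); arXiv:2101.08084.
\bibitem{Dreau} A. Dr\'eau \emph{et al.}, Phys. Rev. B \textbf{84}, 195204 (2011).
\bibitem{Robledo} L. Robledo, H. Bernien, T. van der Sar, and R. Hanson, New J. Phys. \textbf{13}, 025013 (2011).
\bibitem{Dechant} A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA \textbf{117}, 6430 (2020).
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Kurtz} T. G. Kurtz, J. Appl. Probab. \textbf{8}, 344 (1971).
\bibitem{Zhong} W. Zhong, Z. Sun, J. Ma, X. Wang, and F. Nori, Phys. Rev. A \textbf{87}, 022337 (2013).
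\bibitem{Zhou} S. Zhou, Phys. Rev. Lett. \textbf{133}, 170801 (2024).
\bibitem{Hacquebard} L. Hacquebard and L. Childress, Phys. Rev. A \textbf{97}, 063408 (2018).
\end{thebibliography}
\end{document}
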